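\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\quot}{Quot}
\DeclareMathOperator{\coker}{coker}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
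\newcommand{\rr}{\mathcal{R}}
\newcommand{\x}{\underline{x}}
\newcommand{\T}{\underline{T}}

\title[Rees Algebras over Hypersurface Rings]{A Short Proof of Weaver's Theorem on Rees Algebras over Hypersurface Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weaver found the defining equations and the depth of the Rees algebras of certain linearly presented ideals and modules of projective dimension one over a hypersurface ring. We give a short proof of his theorem, in all ranks at once and over any field. A degree argument bounds the projective dimension of the ring defined by the proposed equations. This bound and a single localization then show that no equation is missing.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be an ideal with $n$ generators in a Noetherian ring $R$. Its Rees algebra $\rr(I)=R[It]$, the coordinate ring of the blowup along $V(I)$, can be written as $R[T_1,\ldots,T_n]/\J$, and one would like to know generators of the \emph{defining ideal} $\J$. The same question arises for a module $E$ with a rank, where $\rr(E)$ is the quotient of $\sym(E)$ by its torsion.

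For perfect ideals of grade 2 satisfying $G_d$ in a polynomial ring in $d$ variables, Morey and Ulrich \cite{MU} answered the question when the presentation is linear. Boswell and Mukundan \cite{BM} allowed one column of higher degree, and introduced iterated Jacobian duals for this purpose. Weaver observed that the equation of a hypersurface can play the part of that column, and proved the following \cite[1.1]{W1}.

\begin{theorem}\label{ideals}
Let $R=k[x_1,\ldots,x_{d+1}]/(f)$, where $k$ is a field and $f$ is a nonzero form of degree $m\geq1$. Let $I$ be a perfect ideal of grade $2$ in $R$ with $\mu(I)=d+1$ that satisfies $G_d$. Suppose that its presentation matrix $\varphi$ is linear and that $I_1(\varphi)=(x_1,\ldots,x_{d+1})R$. Then the defining ideal of $\rr(I)$ is
\[
\J=\overline{\LL_m+(\det\BB_m)},
\]
where $(\BB_m,\LL_m)$ is the $m$-th modified Jacobian dual iteration (Definition~\ref{iterations}) and the bar denotes reduction modulo $f$. The ring $\rr(I)$ is Cohen-Macaulay if $m=1$, and has depth $\dim\rr(I)-1$ if $m\geq2$.
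\end{theorem}

Over polynomial rings, the results of \cite{MU} and \cite{BM} were carried over to modules by Simis, Ulrich, and Vasconcelos \cite{SUV} and by Costantini \cite{Co}, using generic Bourbaki ideals. By that method Weaver also obtained the version for modules \cite[1.2]{W1}.

\begin{theorem}\label{modules}
Let $R$ be as above, with $d\geq2$. Let $E$ be an $R$-module of rank $e\geq1$ and projective dimension one that satisfies $G_d$ and is minimally generated by $d+e$ elements of the same degree. Suppose that its presentation matrix $\varphi$ is linear and that $I_1(\varphi)=(x_1,\ldots,x_{d+1})R$. Then all conclusions of Theorem~\ref{ideals} hold for $\rr(E)$.
\end{theorem}

The proof in \cite{W1} identifies the defining ideal with a symbolic power of a divisor on an auxiliary Rees algebra, and identifies the ideal of iterations with the ordinary power. It relies on residual intersections, on strongly Cohen-Macaulay ideals, and on a theorem of Simis and Vasconcelos that makes the two powers equal. The depth and the case of modules each take a further argument. A similar scheme is followed in \cite{W2}. Another approach to equations of this kind is Jouanolou duality \cite{KPU2,KM}, which is applied in \cite{W3} over complete intersections of two quadrics.

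We use none of these tools. Instead we estimate the depth \emph{before} we know that the proposed equations suffice. Each new equation contributes a copy of the polynomial ring $k[T_1,\ldots,T_n]$, for reasons of degree, so the ring they define is at worst almost Cohen-Macaulay. Its associated primes are then too small to contain both the $x_j$ and the maximal minors of the Jacobian dual. Once such a minor is inverted, only one variable and one equation remain, and the result is evident. The rank of $E$ plays no role.

Several ingredients come from earlier work. The theorems, the iterations, and the idea of computing modulo the lifted linear equations are Weaver's, the last following \cite{KPU1,BM}. Section~\ref{setup} is the usual dimension count for symmetric algebras \cite{Av,Hu,HR}; compare \cite[5.2]{W1}. The iterations are a case of the Sylvester forms or downgraded sequences of \cite{CHW,RS}. Adjoining such forms one at a time to prove almost Cohen-Macaulayness is also a known device; see \cite{ST} and \cite[2.9]{RS}. Our contribution is to make this estimate prove the completeness of the equations as well.

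Section~\ref{prelim} lists the textbook facts we need. Section~\ref{setup} translates the hypotheses into statements on heights, and Section~\ref{iter} computes the iterations. Both theorems are proved in Section~\ref{main}, which ends with the supplementary descriptions of $\J$ given in \cite{W1}.

\section{Conventions and Preliminaries}\label{prelim}

\subsection{Rees algebras}
Let $E$ be a module of rank $e\geq1$ over a Noetherian ring $R$, presented by a matrix $\varphi$ with $n$ rows. Then $\sym(E)=R[T_1,\ldots,T_n]/(\T\cdot\varphi)$, and $\rr(E)$ is its quotient by the elements killed by a nonzerodivisor of $R$. The condition $G_d$ asks that $\mu(E_\p)\leq\dim R_\p+e-1$ whenever $1\leq\dim R_\p\leq d-1$. For $n=d+e$, its standard reformulation in terms of Fitting ideals is
\begin{equation}\label{Gd}
\hgt I_{r+1}(\varphi)\geq d+1-r\qquad\text{for }1\leq r\leq d-1.
\end{equation}
An ideal as in Theorem~\ref{ideals} is a module as in Theorem~\ref{modules} with $e=1$; note that grade $2$ forces $d\geq2$. So it is enough to prove Theorem~\ref{modules}.

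\subsection{Heights, depth, and linkage}
We write $\rk_\p M$ for the rank of a matrix $M$ over the residue field $\kappa(\p)$.

\begin{lemma}\label{fiber}
Let $M$ be a matrix over a Noetherian ring $D$, let $\underline y$ be a row of variables, and let $\p$ be a prime of $D$. Among the primes of $D[\underline y]$ that contain $(\underline y\cdot M)$ and contract to $\p$, the least height is $\hgt\p+\rk_\p M$.
\end{lemma}

\begin{proof}
These primes correspond to the primes of $\kappa(\p)[\underline y]$ containing $(\underline y\cdot M)$, an ideal that is itself prime of height $\rk_\p M$. By flatness, passing to this fiber lowers heights by exactly $\hgt\p$ \cite[15.1]{Ma}.
\end{proof}

We use two classical results about a polynomial ring $P$ over a field. Depth is taken at the homogeneous maximal ideal.

\begin{itemize}
\item \emph{Auslander-Buchsbaum} \cite[19.9]{Ei}. A nonzero finite graded $P$-module $N$ satisfies $\dep N=\dim P-\pd N$. Applied locally, the formula shows that every associated prime of $N$ has height at most $\pd N$.
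\item \emph{Peskine-Szpiro} \cite[1.3]{PS}, \cite[21.23]{Ei}. Let $\mathfrak a,\mathfrak b,\mathfrak c$ be proper homogeneous ideals, with $\mathfrak c$ a complete intersection, $\mathfrak c:\mathfrak a=\mathfrak b$, and $\mathfrak c:\mathfrak b=\mathfrak a$. Then $P/\mathfrak a$ is Cohen-Macaulay if and only if $P/\mathfrak b$ is.
\end{itemize}
The second is needed only to decide when $\rr(E)$ is Cohen-Macaulay.

\section{Modules over Hypersurface Rings}\label{setup}

The following setting and notation are in force from now on.

\begin{setting}\label{setting}
Let $S=k[x_1,\ldots,x_{d+1}]$ with $d\geq2$, let $\m=(x_1,\ldots,x_{d+1})$, and let $R=S/(f)$ for a nonzero form $f$ of degree $m\geq1$. Let $n=d+e$ with $e\geq1$, and let $E$ have a resolution
\[
0\longrightarrow R^d\overset{\varphi}{\longrightarrow}R^n\longrightarrow E\longrightarrow0
\]
with $\varphi$ linear. Assume that $E$ satisfies $G_d$ and that $I_1(\varphi)=\m R$.
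\end{setting}

\begin{notation}
Put $U=k[T_1,\ldots,T_n]$ and $P=S\otimes_kU$, bigraded by $\deg x_j=(1,0)$ and $\deg T_j=(0,1)$. Lift $\varphi$ to a linear matrix $\psi$ over $S$. Its \emph{Jacobian dual} $B(\psi)$ is the $(d+1)\times d$ linear matrix over $U$ with
\[
\T\cdot\psi=[\ell_1\ \ldots\ \ell_d]=\x\cdot B(\psi).
\]
Set
\[
\HH=(\ell_1,\ldots,\ell_d),\qquad A=P/\HH,\qquad\LL=\HH+(f),
\]
so that $P/\LL=\sym(E)$. Since the $\ell_j$ have bidegree $(1,1)$, both $S$ and $U$ are subrings of $A$, and $U$ is the part of $\x$-degree zero.

For a form $F\in P$ of bidegree $(a,b)$ with $a\geq1$, let $\partial F$ be any column of forms of bidegree $(a-1,b)$ with $\x\cdot\partial F=F$. The square matrix $B=[B(\psi)\,|\,\partial f]$ is a \emph{modified Jacobian dual}.
\end{notation}

\begin{remark}
We may and do assume that $I_1(\psi)=\m$. This is automatic for $m\geq2$. For $m=1$, the ideal in Theorem~\ref{modules} is the image of $\LL+(\det B)$, which does not depend on $\psi$: changing the lift only adds multiples of the column $\partial f$ to the columns of $B(\psi)$. Now $\varphi$ has more than $d$ entries, and $d$ of them form a basis of $R_1$. Lift these, and lift one more entry to a form outside the span of their lifts, adding $f$ if necessary.
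\end{remark}

\begin{lemma}\label{count}
Let $\p\neq0$ be a prime of $S$.
\begin{enumerate}
\item[(a)] One has $\hgt\p+\rk_\p\psi\geq d+1$.
\item[(b)] If $f\in\p$, $\hgt\p\geq2$, and $\p\neq\m$, then $\hgt\p+\rk_\p\psi\geq d+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r=\rk_\p\psi$. Both claims are clear if $r=d$, and also if $r=0$, since then $\p=\m$. In the other cases $\p$ contains $I_{r+1}(\psi)$, and \eqref{Gd} says that
\[
\hgt\big(I_{r+1}(\psi)+(f)\big)\geq d+2-r.
\]
This gives (b). It also gives (a), because adjoining $f$ raises the height of a homogeneous ideal of $S$ by at most one.
\end{proof}

\begin{proposition}\label{domain}
The ring $A$ is a domain, $\LL$ is a complete intersection of height $d+1$, and $\hgt I_d(B(\psi))\geq2$.
\end{proposition}

\begin{proof}
A minimal prime of $\HH$ has height at most $d$. By Lemmas~\ref{fiber} and~\ref{count}(a) it contracts to $0$ in $S$, and so its height is exactly $d$, as $\psi$ has rank $d$. Thus $\HH$ is a complete intersection and has no embedded primes. Hence $A$ embeds in $A\otimes_S\quot(S)$, which is a polynomial ring over a field. So $A$ is a domain, and $f$ is regular on it.

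Suppose a prime $\q$ of $U$ with $\hgt\q\leq1$ contains $I_d(B(\psi))$. Lemma~\ref{fiber}, applied to $B(\psi)$, gives a prime $\PP\supseteq\HH$ over $\q$ with $\hgt\PP\leq\hgt\q+d-1\leq d$. Then $\PP=\HH$, so $\q=0$, and the inequality becomes $d\leq d-1$, a contradiction.
\end{proof}

\section{Modified Jacobian Dual Iterations}\label{iter}

Since $B$ is square, the algorithm of \cite[4.6]{W1} takes the following form.

\begin{definition}\label{iterations}
Put $F_0=f$, and for $1\leq i\leq m$ put
\[
\BB_i=[B(\psi)\,|\,\partial F_{i-1}],\qquad F_i=\det\BB_i,\qquad\LL_i=\HH+(F_0,\ldots,F_{i-1}).
\]
The form $F_i$ has bidegree $(m-i,\,id)$. The pair $(\BB_i,\LL_i)$ is the $i$-th \emph{modified Jacobian dual iteration} of $(B,\LL)$. We also write
\[
\A=\LL_{m+1}=\LL_m+(\det\BB_m)=\HH+(F_0,\ldots,F_m).
\]
\end{definition}

Let $\Delta_1,\ldots,\Delta_{d+1}\in U$ be the maximal minors of $B(\psi)$, signed so that $\det[B(\psi)\,|\,c]=\sum_j\Delta_jc_j$ for every column $c$.

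\begin{lemma}\label{theta}
There is a nonzero $\theta\in\quot(A)$ with $\Delta_j=\theta x_j$ for all $j$. In $A$, for $1\leq i\leq m$ and all $j$, one has
\begin{equation}\label{shift}
F_i=\theta^if\neq0\qquad\text{and}\qquad x_jF_i=\Delta_jF_{i-1}.
\end{equation}
In particular, $\m^m\A\subseteq\LL$.
\end{lemma}

\begin{proof}
Over $\quot(A)$ the matrix $B(\psi)$ has rank $d$, by Proposition~\ref{domain}, so its left kernel is a line. The nonzero rows $\x$ and $[\Delta_1\ \ldots\ \Delta_{d+1}]$ both lie on this line, which gives $\theta$. It follows that
\begin{equation}\label{det}
\det[B(\psi)\,|\,c]=\theta\,(\x\cdot c)
\end{equation}
for every column $c$ over $A$. Hence $F_i=\theta F_{i-1}$, and \eqref{shift} follows. By induction, $\m^iF_i\subseteq fA$.
\end{proof}

Thus the $F_i$ do not depend, modulo $\HH$, on the columns chosen.

\section{The Defining Ideal}\label{main}

The next two propositions are the heart of the proof.

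\begin{proposition}\label{pd}
One has $\pd_PP/\A\leq d+2$.
\end{proposition}

\begin{proof}
Let $1\leq i\leq m$. The module $\LL_{i+1}/\LL_i$ is generated by $F_i$, and it is killed by $\m$ because of \eqref{shift}. If $0\neq u\in U$, then $uF_i$ is a nonzero element of $A$ of $\x$-degree $m-i$. It does not lie in $(F_0,\ldots,F_{i-1})A$, an ideal generated in larger $\x$-degrees. So $\LL_{i+1}/\LL_i\cong P/\m P$, and there is an exact sequence
\[
0\longrightarrow P/\m P\longrightarrow P/\LL_i\longrightarrow P/\LL_{i+1}\longrightarrow0.
\]
Both $\m P$ and $\LL_1=\LL$ are complete intersections of height $d+1$. Induction on $i$ therefore gives $\pd P/\LL_{i+1}\leq d+2$.
\end{proof}

\begin{proposition}\label{sat}
No associated prime of $P/\A$ contains $\m$. Consequently $\A:\m=\A$ and $\A=\LL:\m^m$.
\end{proposition}

\begin{proof}
Suppose that an associated prime $\PP$ contains $\m$. Its height is at most $d+2$ by Proposition~\ref{pd}, while $\m P+I_d(B(\psi))P$ has height at least $d+3$ by Proposition~\ref{domain}. So $\Delta_j\notin\PP$ for some $j$.

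Invert $\Delta_j$ and put $t=x_j/\Delta_j=\theta^{-1}$. Then $x_l=\Delta_lt$ for all $l$, so $A_{\Delta_j}=U_{\Delta_j}[t]$. This is a polynomial ring in $t$, since it is a graded domain and $t$ has $\x$-degree one. As $F_i=t^{m-i}F_m$ and $F_m\in U$, we get
\[
(P/\A)_{\Delta_j}=\big(U_{\Delta_j}/(F_m)\big)[t].
\]
The element $x_j=\Delta_jt$ is a nonzerodivisor on this ring, yet it belongs to $\PP$, which remains an associated prime. This contradiction proves the first claim, so $\A:\m=\A$. Finally, Lemma~\ref{theta} gives $\A\subseteq\LL:\m^m\subseteq\A:\m^m=\A$.
\end{proof}

\begin{theorem}\label{equations}
In Setting~\ref{setting}, $\rr(E)=P/\A$. That is, $\J=\overline{\LL_m+(\det\BB_m)}$. Moreover, $\hgt\A=d+1$.
\end{theorem}

\begin{proof}
The kernel of $\sym(E)=P/\LL\to P/\A$ is killed by $\m^m$, so it is $R$-torsion. It remains to see that $P/\A$ is torsion-free over $R$.

Let $\PP$ be an associated prime of $P/\A$ and put $\p=\PP\cap S$. By Proposition~\ref{sat}, $\p\neq\m$ and $\A_\PP=\LL_\PP$. Hence $\PP$ is associated to the complete intersection $\LL$ and has height $d+1$. Lemma~\ref{fiber} gives $\hgt\p+\rk_\p\psi\leq d+1$, and Lemma~\ref{count}(b) then forces $\hgt\p=1$. So $\p/(f)$ is a minimal prime of $R$ and contains no nonzerodivisor of $R$, as required.
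\end{proof}

\subsection{Depth and Cohen-Macaulayness}

\begin{theorem}\label{depth}
In Setting~\ref{setting}, $\rr(E)$ is Cohen-Macaulay if $m=1$, and has depth $\dim\rr(E)-1$ if $m\geq2$.
\end{theorem}

\begin{proof}
Theorem~\ref{equations} and Proposition~\ref{pd} give $\dim\rr(E)=n$ and $\dep\rr(E)\geq n-1$. So we need only decide when $P/\A$ is Cohen-Macaulay.

Let $\mathfrak b=\HH+\m^mP$. By Proposition~\ref{sat}, $\LL:\mathfrak b=\A$, and so $\mathfrak b\subseteq\LL:\A$. Conversely, let $a\in\LL:\A$ be bihomogeneous of $\x$-degree less than $m$. Then $aF_m\in fA$ has $\x$-degree less than $m$, so it vanishes in the domain $A$, and $a\in\HH$. Thus $\LL:\A=\mathfrak b$.

By Peskine-Szpiro, $P/\A$ is Cohen-Macaulay if and only if
\[
P/\mathfrak b=A_0\oplus A_1\oplus\cdots\oplus A_{m-1}
\]
is, where subscripts denote $\x$-degrees. This ring is a finite graded extension of $A_0=U$, so it is Cohen-Macaulay exactly when it is free over $U$. That is the case if $m=1$. If $m\geq2$, the summand $A_1=\coker B(\psi)$ is not free, because $B(\psi)$ is a nonzero matrix of linear forms.
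\end{proof}

Theorems~\ref{equations} and~\ref{depth} prove Theorem~\ref{modules}, and with it Theorem~\ref{ideals}.

\subsection{Minimal generators and matrix iterations}

We close by recovering the additional statements of \cite[5.3, 5.4, 6.3, 6.7]{W1}.

\begin{corollary}
The $d+m$ forms $\ell_1,\ldots,\ell_d,F_1,\ldots,F_m$ generate $\J$ minimally. The special fiber ring $\rr(E)\otimes_Rk$ is $U/(F_m)$, where $F_m=f(\Delta_1,\ldots,\Delta_{d+1})$ is nonzero of degree $md$.
\end{corollary}

\begin{proof}
The forms $F_0,\ldots,F_m$ are nonzero in $A$ and have pairwise incomparable bidegrees, so none of $F_1,\ldots,F_m$ is redundant. These have $\T$-degree at least $2$, and the $\ell_j$ are $k$-linearly independent modulo $f$ because $\varphi$ is injective. So no $\ell_j$ is redundant either. All generators except $F_m$ lie in $\m P$. Finally, $F_m=\theta^mf=f(\theta\x)=f(\Delta_1,\ldots,\Delta_{d+1})$ in the subring $U$ of $A$.
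\end{proof}

The \emph{matrix iterations} of \cite[4.1]{W1}, modeled on \cite{BM}, start from $B_1=B$. Writing $L_i=(\x\cdot B_i)$, one obtains $B_{i+1}$ by appending columns to $B_i$ so that $L_{i+1}=L_i+\big(I_{d+1}(B_i)\cap\m P\big)$.

\begin{corollary}
One has $\A=\LL+I_{d+1}(B_m)$, and hence $\J=\overline{\LL+I_{d+1}(B_m)}$.
\end{corollary}

\begin{proof}
If $L_i\subseteq\A$, then Cramer's rule gives $I_{d+1}(B_i)\subseteq\A:\m=\A$, and so $L_{i+1}\subseteq\A$. Since $L_1=\LL$, induction shows that $\LL+I_{d+1}(B_m)\subseteq\A$.

For the other inclusion, let $1\leq i\leq m$ and assume $F_{i-1}\in L_i$, as is true for $i=1$. Then $F_{i-1}=\x\cdot c$ for a $P$-linear combination $c$ of the columns of $B_i$. The determinant $G=\det[B(\psi)\,|\,c]$ lies in $I_{d+1}(B_i)$, and $G\equiv F_i$ modulo $\HH$ by \eqref{det}. Hence $F_i\in\LL+I_{d+1}(B_m)$. If $i<m$, then also $G\in\m P$, so $F_i\in L_{i+1}$ and the induction continues.
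\end{proof}

\end{document}
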